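\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3.4cm,centering]{geometry}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Ptime}{\ensuremath{\mathbf{P}}}
\newcommand{\NPtime}{\ensuremath{\mathbf{NP}}}
\newcommand{\Fixed}[1]{$#1$-\textsc{Flood-It}}
\newcommand{\Free}[1]{$#1$-\textsc{Free-Flood-It}}
\newcommand{\scs}{\mathrm{scs}}
\newcommand{\mfree}{m_{\mathrm{free}}}
\newcommand{\U}[1]{\underline{\mathbf{#1}}}

\title{A Short Proof of the Hardness of Flood Filling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We revisit the complexity of Flood-It, the puzzle in which a square board of
coloured tiles must be made monochromatic by repeatedly recolouring the region
in its top left corner. Clifford, Jalsenius, Montanaro and Sach proved that
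minimising the number of moves is \NPtime-hard with three or more colours, that
with unboundedly many colours the minimum cannot be efficiently approximated
within any constant factor unless $\Ptime=\NPtime$, and that both statements
survive if the player may recolour any region. Their proof builds on two
hardness theorems for shortest common supersequences. We give a short proof of
the whole result which assumes neither. For three colours we reduce directly
from satisfiability, using one string per clause and two further strings. For
inapproximability we need only the PCP theorem and a brief induction. A single
board construction serves for every case.
\end{abstract}

\section{Introduction}\label{sec:intro}

Flood-It is played on an $n\times n$ board of coloured tiles. A \emph{region}
is a maximal set of tiles of one colour that is connected through shared sides.
In each move the player gives a new colour to the region of the top left tile,
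which thereby merges with its neighbours of that colour. The board is
\emph{flooded} when only one region is left. In the variant Free-Flood-It, each
move selects an arbitrary tile and recolours the region of that tile. The main
theorem of Clifford, Jalsenius, Montanaro and Sach~\cite[Theorem~1]{CJMS} says
that minimising the number of moves in either game is \NPtime-hard from three
colours upwards, and is hard to approximate within any constant factor when the
number of colours is unbounded.

In this paper we reprove that theorem from three short lemmas. We first show
that, on suitable boards, both games are exactly the shortest common
supersequence (SCS) problem for strings with no two equal consecutive letters.
Next we encode satisfiability by such strings over $\{0,1,2\}$. This is the main
new step: the truth values are $120$ and $210$, and a clause is spelt with the
three pieces $120$, $210$ and $1010$. Finally, we build strings whose SCS length
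is a power of a vertex cover quantity, which gives inapproximability. The only
results we assume are the \NPtime-hardness of satisfiability~\cite{Cook} and,
for inapproximability alone, the PCP theorem, on which the original proof also
depends.

\vskip 3pt
\noindent{\em History and related work:}
The proof in~\cite{CJMS} takes as given the \NPtime-hardness of binary SCS, due
to R\"aih\"a and Ukkonen~\cite{RU}, and the inapproximability of SCS, due to
Jiang and Li~\cite{JL}. It draws each string as a set of nested layers. Equal
consecutive letters would merge into one layer, so the strings have to be
padded. This leads to one reduction for four or more colours and another, with
an extra gadget made of arches, for three. (A sketch by Verbin for six colours
is also reported there.) The hardness proof of Meeks and Scott~\cite{MS} for
four colours and three rows starts from~\cite{RU} as well.

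One can avoid padding by showing that SCS is hard for strings over three letters
with no two equal consecutive letters. Lagoutte, Noual and Thierry~\cite{LNT}
used this problem for flooding games on graphs. Its hardness is implicit in a
ten-page argument of Darte~\cite{Darte}, and the shortest proof we know of is
that of Lagoutte and Tavenas~\cite{LT}, who adapt a reduction of
Middendorf~\cite{Mid} from vertex cover. They need a normal form for
supersequences, an extremal lemma that trades the count of one letter against
another, and a length analysis of strings of quadratic size.
Lemma~\ref{lem:sat} below gives the same hardness result with none of these.

Several of our ingredients are borrowed. Nested layers, and the use of many
copies to make free moves useless, come from~\cite{CJMS}. Auxiliary strings that
fix the shape of a supersequence, so that other strings only just fit, are
familiar from~\cite{Mid,LT}. Lemma~\ref{lem:power} is a streamlined special case
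of the product method of Jiang and Li~\cite{JL}, and the hardness of SCS for
strings of length two, which underlies it, goes back to Timkovskii~\cite{Tim}.
All three lemmas are proved here in full.

\subsection{Notation and definitions}

Colours, which we also call letters, are non-negative integers. For a board $B$,
let $m(B)$ and $\mfree(B)$ be the fewest moves that flood $B$ in Flood-It and in
Free-Flood-It. The problems \Fixed{c} and \Free{c} ask for these numbers on
square boards with at most $c$ colours. Their decision versions ask whether a
given number of moves suffices.

A string $w$ \emph{fits} in a string $s$ if it is a (not necessarily contiguous)
subsequence of $s$. A \emph{common supersequence} of a set $W$ is a string in
which every member of $W$ fits, and $\scs(W)$ is the least length of one. We
call a string \emph{proper} if it is non-empty, does not begin with $0$, and has
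no two equal consecutive letters.

\section{From strings to boards}\label{sec:board}

The \emph{target} of a string $w=w_1\cdots w_r$ is a square of side $2r-1$ made
of $r$ concentric square rings, coloured $w_1,\dots,w_r$ from the outside in.
The last ring is a single tile (see Figure~\ref{fig:targets}). The following
lemma is the only geometric argument that we need.

\begin{figure}[t]
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccc|c|ccc|c}
\cline{2-6}\cline{8-10}
 &1&1&1&1&1&\qquad&2&2&2& \\
 &1&2&2&2&1& &2&1&2& \\
 &1&2&0&2&1& &2&2&2& \\
\cline{8-10}
 &1&2&2&2&1&\multicolumn{5}{c}{}\\
 &1&1&1&1&1&\multicolumn{5}{c}{}\\
\cline{2-6}
\end{array}
\]
\caption{The targets of the strings $120$ and $21$.}
\label{fig:targets}
\end{figure}

\begin{lemma}\label{lem:board}
Given a non-empty finite set $W$ of proper strings, one can construct in
polynomial time a square board $B$, coloured with $0$ and the letters of $W$,
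such that $m(B)=\mfree(B)=\scs(W)$.
\end{lemma}

\begin{proof}
Let $N$ be the total length of the strings, so that $\scs(W)\leq N$. On a board
of colour $0$ and side $2N^2+1$, place $N$ copies of the target of each string
in a row, leaving a gap of one tile between targets and at least one tile along
the edges of the board. The background is then a single region containing the
top left tile. At any time, call the region of this tile the \emph{flood}.

Consider any sequence of free moves, and let $s$ list the colours of those moves
that recolour the flood. Take a target, of a string $w$ say, in which no tile is
ever selected. We claim that this target ends up inside the flood if and only if
$w$ fits in $s$.

Indeed, suppose that exactly its first $j<|w|$ rings are in the flood and that
the others have their original colours. This holds at the start with $j=0$, as
$w_1\neq0$. Since consecutive letters of $w$ differ, each remaining ring is a
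region by itself. It is not selected, so the next move does not recolour it.
Ring $j+1$ is surrounded by the flood, and therefore joins it precisely when the
flood is given the colour $w_{j+1}$. Ring $j+2$, if there is one, has a
different colour and does not join in the same move. So the rings are absorbed
exactly as the letters of $w$ are matched in a greedy left-to-right scan of $s$,
which proves the claim.

By the claim, playing a shortest common supersequence at the top left tile
floods $B$. Hence $\mfree(B)\leq m(B)\leq\scs(W)$. Now suppose that fewer than
$\scs(W)$ free moves flood $B$. As there are fewer than $N$ moves, each string
has a target in which no tile is selected. By the claim, $s$ is a common
supersequence of $W$ of length less than $\scs(W)$, which is impossible.
\qed
\end{proof}

\section{The hardness of Flood-It}\label{sec:hard}

It remains to find hard sets of proper strings. We begin with three letters. Two
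periodic strings will force the supersequence to be a chain of the \emph{blocks}
$120$ and $210$, two blocks for each variable. The string of a clause uses up
all of these blocks and still has one letter left over, unless a true literal
lets it save a block. Figure~\ref{fig:clause} shows an example.

\begin{figure}[t]
\[
\setlength{\arraycolsep}{5pt}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc|cc|cc}
 & b_1&b_2&b_3&b_4&b_5&b_6\\
\hline
\text{(a)} & \U{120} & \U{1}2\U{0} & \U{1}2\U{0} & 1\U{2}0 & \U{1}2\U{0} & \U{1}20\\
\text{(b)} & 2\U{1}0 & 1\U{20} & \U{1}2\U{0} & \U{1}2\U{0} & 1\U{2}0 & \U{1}2\U{0}
\end{array}
\]
\caption{Matching the string $120\;1010\;210\;1$ of the clause
$x_1\vee\neg x_3$. In (a) all three variables are true and the string fits. In
(b) $x_1$ is false and there is no room for the final~$1$.}
\label{fig:clause}
\end{figure}

\begin{lemma}\label{lem:sat}
Given a CNF formula on $k\geq1$ variables, one can construct in polynomial time
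a set $W$ of proper strings over $\{0,1,2\}$ such that $\scs(W)\leq6k$ if and
only if the formula is satisfiable.
\end{lemma}

\begin{proof}
Let the variables be $x_1,\dots,x_k$, and discard any clause that contains both
a variable and its negation. The set $W$ consists of $(10)^{2k}$, $(20)^{2k}$
and, for each clause $C$, the string
\[
 w_C=p_1p_2\cdots p_k\,1,\qquad\text{where}\quad
 p_i=\begin{cases}
 120&\text{if $C$ contains the literal $x_i$,}\\
 210&\text{if $C$ contains the literal $\neg x_i$,}\\
 1010&\text{otherwise.}
 \end{cases}
\]
All of these strings are proper.

A common supersequence of $(10)^{2k}$ and $(20)^{2k}$ contains each of $0$, $1$
and $2$ at least $2k$ times. If its length is at most $6k$, it contains each
exactly $2k$ times. Both strings then use all of its zeros, so there is a $1$
and a $2$ before the first zero and between any two successive zeros. It is
therefore a chain $s=b_1\cdots b_{2k}$ of blocks $b_j\in\{120,210\}$.
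Conversely, both strings fit in every such chain.

Read an assignment from a chain $s$ by making $x_i$ true if $b_{2i-1}=120$ and
false otherwise. Every assignment arises in this way, and the value of $x_i$
satisfies $C$ exactly when $p_i$ fits in $b_{2i-1}$. It now suffices to show
that $w_C$ fits in $s$ if and only if the assignment satisfies $C$.

Suppose first that the value of $x_i$ satisfies $C$. Each of $120$, $210$ and
$1010$ fits in any two consecutive blocks: split them as $1|20$, $2|10$ and
$10|10$. Going from left to right, give $p_i$ the single block $b_{2i-1}$ and
give every other piece two blocks. This leaves $b_{2k}$ for the final $1$.

Suppose next that $C$ is not satisfied. Then no $p_i$ fits in $b_{2i-1}$. Each
piece ends in $0$, and $0$ occurs only at the ends of blocks. Hence if $p_i$ is
matched after the first $2i-2$ blocks, it ends no earlier than the last letter
of $b_{2i}$. By induction on $i$, any match of $p_1\cdots p_k$ reaches the last
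letter of $s$, and the final $1$ cannot be matched.
\qed
\end{proof}

For inapproximability we need to magnify a small gap. Let $\tau(G)$ be the size
of a smallest vertex cover of a graph $G$.

\begin{lemma}\label{lem:power}
Fix an integer $t\geq0$. Given a non-empty simple graph $G=(V,E)$ with no
isolated vertices, one can construct in polynomial time a set $W_t$ of proper
strings with $\scs(W_t)=(|V|+\tau(G))^t$.
\end{lemma}

\begin{proof}
For a string $x$ and a vertex $u$, let $x[u]$ be the string obtained by
replacing each letter $a$ of $x$ with a new non-zero letter $(a,u)$, which we
call a \emph{$u$-letter}. Let $W_0$ consist of the one-letter string $1$, and
put
\[
 W_{t+1}=\{\,x[u]\,y[v]\;:\;x,y\in W_t,\ \ uv\in E\,\},
\]
where each edge is taken in both directions. Then $W_t$ has $(2|E|)^{2^t-1}$
strings, each made of $2^t$ distinct non-zero letters. So the strings are proper
and, for fixed $t$, can be listed in polynomial time. Writing $L=\scs(W_t)$, we
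show that $\scs(W_{t+1})=(|V|+\tau(G))L$.

For the upper bound, let $K$ be a smallest vertex cover. List the vertices of
$K$, then those of $V\setminus K$, and then those of $K$ again. For each edge
$uv$, both $uv$ and $vu$ fit in this list. Replace each entry $u$ by $s[u]$,
where $s$ is a shortest common supersequence of $W_t$. The result is a common
supersequence of $W_{t+1}$ of length $(|V|+\tau(G))L$.

For the lower bound, let $S$ be a common supersequence of $W_{t+1}$. For each
vertex $u$, let $f(u)$ be the length of the shortest prefix of $S$ in which
$x[u]$ fits for every $x\in W_t$. This prefix exists because $u$ has a
neighbour, and it contains at least $L$ $u$-letters. Now take an edge $uv$,
named so that $f(u)\leq f(v)$. For some $x\in W_t$, every match of $x[v]$ ends
at position $f(v)$ or later. Since $x[v]\,y[u]$ fits in $S$ for every
$y\in W_t$, every $y[u]$ fits in the part of $S$ after position $f(v)$. That
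part therefore contains at least $L$ further $u$-letters. Thus the vertices $u$
with at least $2L$ $u$-letters in $S$ form a vertex cover, and all other
vertices have at least $L$. It follows that $|S|\geq(|V|+\tau(G))L$.
\qed
\end{proof}

The small gap is supplied by the PCP theorem in its basic form.

\begin{fact}[PCP theorem \cite{AS,ALMSS}]\label{fact:pcp}
There is a constant $\varepsilon>0$ such that, given a CNF formula with three
literals per clause, it is \NPtime-hard to distinguish the case in which the
formula is satisfiable from the case in which no assignment satisfies more than
a $1-\varepsilon$ fraction of its clauses.
\end{fact}

Putting the lemmas together gives the theorem of Clifford, Jalsenius, Montanaro
and Sach.

\begin{theorem}\label{thm:main}
For every $c\geq3$, both \Fixed{c} and \Free{c} are \NPtime-hard, and their
decision versions are \NPtime-complete. If the number of colours is unbounded
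and $\Ptime\neq\NPtime$, then neither problem can be approximated within any
constant factor in polynomial time.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:sat} and~\ref{lem:board} turn a CNF formula on $k$ variables
into a board with three colours which, in either game, can be flooded within
$6k$ moves if and only if the formula is satisfiable. This proves hardness for
all $c\geq3$. (If all $c$ colours are required to appear, add the one-letter
strings $3,\dots,c-1$ to $W$, which raises $\scs(W)$ by exactly $c-3$.) The
region of the top left tile can be enlarged in every move, so any board can be
flooded in fewer than $n^2$ moves. An optimal sequence of moves is therefore a
short certificate, and the decision versions are in \NPtime.

Now suppose that, for one of the two games and some constant $\rho\geq1$, a
polynomial-time algorithm always returns a value between the optimum and $\rho$
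times the optimum. Fix $t$ with $(1+\varepsilon/5)^t>\rho$. Given a formula with
$q$ clauses as in Fact~\ref{fact:pcp}, form the usual conflict graph $G$
(cf.~\cite{Karp}). Its $3q$ vertices are the occurrences of literals, and two
are adjacent if they lie in the same clause or are negations of each other. No
vertex is isolated. An independent set is a consistent choice of literals from
distinct clauses, so the largest size $\alpha$ of an independent set is the
largest number of clauses that can be satisfied together. As
$\tau(G)=3q-\alpha$, Lemmas~\ref{lem:power} and~\ref{lem:board} give, in
polynomial time, a board $B$ with
\[
 m(B)=\mfree(B)=(6q-\alpha)^t .
\]
If $\alpha=q$, the algorithm returns at most $\rho(5q)^t$. If
$\alpha\leq(1-\varepsilon)q$, it returns at least
$((5+\varepsilon)q)^t>\rho(5q)^t$. It thus distinguishes the two cases of
Fact~\ref{fact:pcp}, and so $\Ptime=\NPtime$.
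\qed
\end{proof}

\section{Conclusion and open problems}\label{sec:conc}

Both flood filling games owe their hardness to the same boards of nested
squares, and with three colours the choice between playing $120$ and $210$ is
enough to express satisfiability. The proof leaves two questions. First,
Lemma~\ref{lem:sat} only separates $6k$ moves from $6k+1$, and we do not know
the best approximation ratio achievable with three colours. Second, we do not
know whether inapproximability for unboundedly many colours has an equally short
proof that avoids the PCP theorem.

\begin{thebibliography}{99}

\bibitem{ALMSS}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{Journal of the ACM}, 45(3):501--555, 1998.

\bibitem{AS}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: a new characterization of NP.
\emph{Journal of the ACM}, 45(1):70--122, 1998.

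\bibitem{CJMS}
R.~Clifford, M.~Jalsenius, A.~Montanaro and B.~Sach.
The complexity of flood filling games.
\emph{Theory of Computing Systems}, 50(1):72--92, 2012. arXiv:1001.4420.
Preliminary version, with D.~Arthur, in \emph{Fun with Algorithms},
pages 307--318, 2010.

\bibitem{Cook}
S.~A. Cook.
The complexity of theorem-proving procedures.
In \emph{Proc.\ 3rd ACM Symposium on Theory of Computing}, pages 151--158, 1971.

\bibitem{Darte}
A.~Darte.
On the complexity of loop fusion.
\emph{Parallel Computing}, 26(9):1175--1193, 2000.

\bibitem{JL}
T.~Jiang and M.~Li.
On the approximation of shortest common supersequences and longest common
subsequences.
\emph{SIAM Journal on Computing}, 24(5):1122--1139, 1995.

\bibitem{Karp}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{LNT}
A.~Lagoutte, M.~Noual and E.~Thierry.
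Flooding games on graphs.
\emph{Discrete Applied Mathematics}, 164:532--538, 2014.

\bibitem{LT}
A.~Lagoutte and S.~Tavenas.
The complexity of Shortest Common Supersequence for inputs with no identical
consecutive letters. arXiv:1309.0422, 2013.

\bibitem{MS}
K.~Meeks and A.~Scott.
The complexity of flood-filling games on graphs.
\emph{Discrete Applied Mathematics}, 160:959--969, 2012. arXiv:1101.5876.

\bibitem{Mid}
M.~Middendorf.
More on the complexity of common superstring and supersequence problems.
\emph{Theoretical Computer Science}, 125(2):205--228, 1994.

\bibitem{RU}
K.-J. R\"aih\"a and E.~Ukkonen.
The shortest common supersequence problem over binary alphabet is NP-complete.
\emph{Theoretical Computer Science}, 16(2):187--198, 1981.

\bibitem{Tim}
V.~G. Timkovskii.
Complexity of common subsequence and supersequence problems and related
problems.
\emph{Cybernetics}, 25(5):565--580, 1989.

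\end{thebibliography}

\end{document}
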